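\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\VR}{\mathbf{R}}
\newcommand{\Dsf}{\mathsf{D}}
\newcommand{\Ca}{\mathcal{A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{The topological derivative for the 3D quasi-linear\\ eddy current problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

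\begin{abstract}
We extend the topological derivative of 3D quasi-linear magnetostatics, due to Gangl and Sturm, to the time-dependent magnetoquasistatic equation, a problem which they left open. The conductivities are arbitrary non-negative constants, and no regularity of the state or of the adjoint state is assumed. Away from the material interface and the sources, the derivative exists at every point of an isotropic or non-conducting material. In an anisotropic conductor it exists outside a closed set of Hausdorff dimension less than one. For zero conductivities we recover the magnetostatic formula without its regularity hypotheses. As an application we obtain the topological derivative of the eddy current losses.
\end{abstract}

\section{Introduction}
This paper establishes the topological derivative of the cost function
\begin{equation}\label{cost}
J(\Omega)=\int_0^T\!\!\int_{\Omega_g}|\curl u-B_d|^2\,dx\,dt+\int_0^T\!\!\int_{\Dsf}L\cdot\curl u\,dx\,dt,
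\end{equation}
where $u(t)\in H_0(\Dsf,\curl)$ is governed by the eddy current equation
\begin{equation}\label{eddy}
\int_\Dsf\sigma_\Omega\,\partial_tu\cdot v+\Ca_\Omega(x,\curl u)\cdot\curl v\,dx=\int_\Dsf G\cdot\curl v\,dx\quad\text{for all }v\in H_0(\Dsf,\curl).
\end{equation}
Here $\Dsf\subset\VR^3$ is a bounded Lipschitz domain with connected boundary, $\Omega,\Omega_g\subset\Dsf$ are measurable, and
\[
\Ca_\Omega(x,y):=\chi_\Omega(x)a_1(y)+(1-\chi_\Omega(x))a_2(y),\qquad
\sigma_\Omega:=\sigma_1\chi_\Omega+\sigma_2(1-\chi_\Omega),
\]
with constants $\sigma_1,\sigma_2\ge0$. Throughout the paper the material laws are those of \cite{GS}.

\begin{assumption}\label{A}
The maps $a_1,a_2:\VR^3\to\VR^3$ are differentiable, and for some $c_1,c_2,c_3>0$ and all $x,y\in\VR^3$,
\begin{itemize}
\item[(i)] $(a_i(x)-a_i(y))\cdot(x-y)\ge c_1|x-y|^2$,
\item[(ii)] $|a_i(x)-a_i(y)|\le c_2|x-y|$,
\item[(iii)] $|\partial a_i(x)-\partial a_i(y)|\le c_3|x-y|$.
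\end{itemize}
\end{assumption}

We set $I:=(0,T)$ and treat two regimes at once: time-periodic fields ($\kappa=1$) and fields starting from rest ($\kappa=0$). The data satisfy
\[
B_d,L\in L_2(\Dsf\times I)^3,\qquad G\in H^1(I;L_2(\Dsf)^3),\qquad G(0)=\kappa G(T),
\]
and $a_1(0)=a_2(0)=0$ if $\kappa=0$. The field $G$ accounts for magnetisations and divergence-free impressed currents.

For the linear time-harmonic Maxwell equations, small inclusions were analysed in \cite{AVV} and the topological derivative was obtained in \cite{MPS}. The linear time-harmonic eddy current model is studied in \cite{ACCGV}, and linear parabolic and hyperbolic problems in \cite{ATV}.

When the perturbed principal part is nonlinear, the rigorous results known to us are stationary. Scalar equations are treated in \cite{AB,AG,GS20}. The closest work is that of Gangl and Sturm \cite{GS}, who consider \eqref{eddy} with $\sigma_1=\sigma_2=0$ and time-independent data. They compute the derivative at a point $z$, assuming that the curl of the state is H\"older continuous near $z$, and that the curl of the adjoint state is continuous near $z$ and bounded in all of $\Dsf$. The last condition cannot be expected if the material interface has edges. For linear scalar elliptic equations, Wachsmuth \cite{Wa} removed such assumptions at almost every point. The magnetoquasistatic case is raised as an open problem in the conclusion of \cite{GS}.

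We solve this problem without any hypothesis on the state or the adjoint state. Main Theorem~\ref{T:td} gives the derivative as the time integral of the magnetostatic expression plus an electric dipole term. By Main Theorem~\ref{T:reg}, it applies at every point of $\Dsf\setminus\overline\Omega$ near which the data are as in Definition~\ref{D:reg}, provided that $a_2$ is isotropic or $\sigma_2=0$. For the remaining laws we have to exclude a closed set of dimension less than one, and we do not know whether this set can be non-empty. The relation to \cite[Main Theorem 2]{GS} is explained in Remark~\ref{R:static}.

Three difficulties have to be overcome. In a conductor, \eqref{eddy} is a nonlinear parabolic system, so continuity of $\curl u$ needs a proof. An inclusion may change the type of the equation from parabolic to elliptic or conversely. Finally, the adjoint field may be unbounded, and it has no time derivative in general. We deal with its unboundedness by a variant of the averaged adjoint equation \cite{St}, in which the coefficient is averaged only at a distance from the inclusion.

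Section~\ref{S:form} introduces a formulation of \eqref{eddy} that is valid for all designs. Section~\ref{S:reg} concerns the regularity of the state and Section~\ref{S:asym} its asymptotics. The derivative is computed in Section~\ref{S:td} and applied to eddy current losses in Section~\ref{S:app}. The classical linear estimates (R1)--(R4) that we use are stated in the Appendix.

\subsection*{Notation and definitions}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L_2$ product and norm in space, and $(\cdot,\cdot)_I$ and $\|\cdot\|_I$ for those in space and time. Fields on $\Dsf$ are extended by zero to $\VR^3$. A prime denotes the time derivative. Let $V(\Dsf):=\{v\in H_0(\Dsf,\curl):\Div v=0\}$. Then $H_0(\Dsf,\curl)=V(\Dsf)\oplus\nabla H^1_0(\Dsf)$, and $\|v\|\le C\|\curl v\|$ on $V(\Dsf)$; see \cite{ABDG}.

A measurable matrix field $\mathsf A$ is \emph{admissible} if $\mathsf A\xi\cdot\xi\ge c_1|\xi|^2$ and $|\mathsf A|\le c_2$. The inverse and the transpose of such a field are bounded and uniformly elliptic. We put
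\[
Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0),\qquad
\osc(Y;B_r):=\min_{\xi\in\VR^3}\Big(\fint_{B_r}|Y-\xi|^2dx\Big)^{1/2}.
\]
Constants $C$ and H\"older exponents $\alpha\in(0,1)$ may change from line to line, but never depend on the size $\eps$ of the inclusion.

\section{A gauge-free formulation}\label{S:form}
The potential $u$ is not unique where $\sigma_\Omega=0$. We eliminate its gradient part, in the spirit of \cite{AH}, and work with $U=\curl u$.

The space $X:=\curl V(\Dsf)$ is closed in $L_2(\Dsf)^3$. Let $\Pi$ be the orthogonal projection onto it. For $Y=\curl v$ with $v\in H_0(\Dsf,\curl)$, let $w_Y$ be the projection of $v$ onto the orthogonal complement of $\nabla H_0^1(\Dsf)$ in $L_2(\Dsf,\sigma_\Omega dx)^3$. It depends only on $Y$ and $\Omega$. The formula $(S_\Omega Y,Z):=\int_\Dsf\sigma_\Omega w_Y\cdot w_Z\,dx$ defines a bounded, symmetric, non-negative operator on $X$. With $v$ ranging over $H_0(\Dsf,\curl)$ we have
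\begin{equation}\label{S}
(S_\Omega Y,\curl v)=\int_\Dsf\sigma_\Omega w_Y\cdot v\,dx,\qquad
(S_\Omega Y,Y)=\inf_{\curl v=Y}\int_\Dsf\sigma_\Omega|v|^2dx.
\end{equation}
In particular $\|S_\Omega\curl v\|\le C\|\sqrt{\sigma_\Omega}\,v\|$. If $\sigma_2>0$, then $\curl w_Y=Y$ and $\Div w_Y=0$ in $\Dsf\setminus\overline\Omega$, and hence
\begin{equation}\label{H1}
\|w_Y\|_{H^1(O)^3}\le C_O\|Y\|\quad\text{for every open }O\Subset\Dsf\setminus\overline\Omega .
\end{equation}

Let $\mathcal X:=L_2(I;X)$ and $\mathcal W:=\{Y\in H^1(I;X):Y(0)=\kappa Y(T)\}$. The \emph{state} is the solution $U\in\mathcal W$ of
\begin{equation}\label{state}
S_\Omega U'+\Pi\big(\Ca_\Omega(\cdot,U)-G\big)=0,
\end{equation}
and $J(\Omega)$ is given by \eqref{cost} with $U$ in place of $\curl u$.

\begin{remark}
If $u\in H^1(I;H_0(\Dsf,\curl))$ solves \eqref{eddy} and $U=\curl u$, then testing with gradients gives $\sigma_\Omega\partial_tu=\sigma_\Omega w_{U'}$, so \eqref{state} holds. Conversely, suppose that $\nabla H^1_0(\Dsf)$ is closed in $L_2(\Dsf,\sigma_\Omega dx)^3$. This holds, for example, if $\sigma_1\sigma_2>0$ or if the conductor is a Lipschitz domain compactly contained in $\Dsf$. Then $w_U$ extends to a potential of $U$ which solves \eqref{eddy}.
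\end{remark}

\begin{lemma}\label{L:exist}
Let $S=S_\Omega$.
\begin{itemize}
\item[(i)] If $Y\in\mathcal X$ and $SY\in\mathcal W$, then $((SY)',Y)_I\ge0$.
\item[(ii)] If $\mathcal N:\mathcal X\to\mathcal X$ is Lipschitz continuous and strongly monotone, then there is exactly one $Y\in\mathcal X$ with $SY\in\mathcal W$ and $(SY)'+\mathcal N(Y)=0$.
\item[(iii)] Equation \eqref{state} has a unique solution, and its norm in $H^1(I;X)$ is bounded independently of $\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend functions to $t<0$, periodically if $\kappa=1$ and by zero if $\kappa=0$, and put $\partial^\tau Y:=(Y-Y(\cdot-\tau))/\tau$. A function $Y$ lies in $\mathcal W$ if and only if its extension lies in $H^1(-T,T;X)$, and then $\partial^\tau Y\to Y'$ in $\mathcal X$ as $\tau\searrow0$. The shift is a contraction of $\mathcal X$ which commutes with $S^{1/2}$. Thus $(\partial^\tau SY,Y)_I\ge0$ on $\mathcal X$. This proves (i) and the uniqueness in (ii).

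By Zarantonello's theorem \cite[Thm.~25.B]{Ze}, the equation $\partial^\tau SY_\tau+\mathcal N(Y_\tau)=0$ has a solution. Both $Y_\tau$ and $\partial^\tau SY_\tau$ are bounded in $\mathcal X$. Along a sequence $\tau\searrow0$ we therefore have $Y_\tau\rightharpoonup Y$ with $SY\in\mathcal W$. Monotonicity gives
\[
c\|Y_\tau-Y\|_I^2\le-(\partial^\tau SY+\mathcal N(Y),Y_\tau-Y)_I\to0 ,
\]
so we can pass to the limit in the equation. This proves (ii).

Let $U$ be the solution given by (ii) for $\mathcal N(Y)=\Pi(\Ca_\Omega(\cdot,Y)-G)$. By (i), $\|U\|_I\le C$. The function $U(\cdot-\tau)$ solves the same problem with datum $G(\cdot-\tau)$. Hence $c_1\|\partial^\tau U\|_I\le\|\partial^\tau G\|_I\le C$, and (iii) follows.
\end{proof}

Reversing time, we see that for admissible $\mathsf A$ and $g\in L_2(\Dsf\times I)^3$ there is a unique $Z\in\mathcal X$ with $SZ\in H^1(I;X)$ and
\begin{equation}\label{back}
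-(SZ)'+\Pi(\mathsf A^\top Z+g)=0,\qquad (SZ)(T)=\kappa(SZ)(0).
\end{equation}
It satisfies $c_1\|Z\|_I\le\|g\|_I$, and integration by parts gives
\begin{equation}\label{dual}
(SY'+\mathsf AY,Z)_I=-(g,Y)_I\quad\text{for all }Y\in\mathcal W.
\end{equation}
The \emph{adjoint state} $P$ is the solution of \eqref{back} for
\begin{equation}\label{adjdata}
\mathsf A=A:=\partial_y\Ca_\Omega(\cdot,U),\qquad g=\Lambda:=2\chi_{\Omega_g}(U-B_d)+L .
\end{equation}
If $\sigma_2>0$, we write $u_0:=w_U$ and $p_0:=w_P$ in $\Dsf\setminus\overline\Omega$.

\section{Regularity of the state}\label{S:reg}
\subsection{Main regularity result}
\begin{definition}\label{D:reg}
Let $\mathcal O$ be the union of all open balls $O\Subset\Dsf\setminus\overline\Omega$ with the following properties:
\begin{itemize}
\item[(a)] either $\curl G=0$ in $O\times I$, or $\sigma_2=0$ and $G\in L_\infty(I;C^\alpha(\overline O)^3)$;
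\item[(b)] either $O\cap\Omega_g=\emptyset$, or $O\subset\Omega_g$ and $B_d\in L_\infty(I;C^\alpha(\overline O)^3)$;
\item[(c)] $\curl L=0$ in $O\times I$.
\end{itemize}
A point $z\in\mathcal O$ is \emph{regular} if $U$ is H\"older continuous on $\overline{B_\rho(z)}\times[0,T]$ for some $\rho>0$. The other points of $\mathcal O$ form a relatively closed set $\Sigma$.
\end{definition}

\begin{maintheorem}\label{T:reg}\leavevmode
\begin{itemize}
\item[(i)] If $\sigma_2=0$, then $\Sigma=\emptyset$.
\item[(ii)] If $a_2$ is isotropic, that is, $a_2(y)=\nu(|y|)y$, then $\Sigma=\emptyset$.
\item[(iii)] In all cases $\Sigma$ has Hausdorff dimension at most $3-q<1$, where $q\in(2,3)$ depends only on $c_1$ and $c_2$.
\end{itemize}
\end{maintheorem}

In the proof we fix a ball $O$ as in Definition~\ref{D:reg}.

\subsection{Estimates at a fixed time}
\begin{lemma}\label{L:slice}
Let $Y,g\in L_2(B_r)^3$ satisfy $\Div Y=0$ and $\curl(a_2(Y)-g)=0$. Then for $0<\theta\le1/2$,
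\[
\osc(Y;B_{\theta r})\le C\theta^{\alpha}\osc(Y;B_r)+C\theta^{-3/2}\Big(\fint_{B_r}|g|^2dx\Big)^{1/2},
\]
where $C$ and $\alpha$ depend only on $c_1,c_2$.
\end{lemma}
\begin{proof}
Write $a_2(Y)=g+\nabla\phi$. The inverse $a_2^{-1}$ is strongly monotone and Lipschitz continuous. Let $\phi_0\in\phi+H^1_0(B_r)$ solve $\Div a_2^{-1}(\nabla\phi_0)=0$. Since also $\Div a_2^{-1}(g+\nabla\phi)=0$, testing with $\phi-\phi_0$ gives $\|a_2(Y)-\nabla\phi_0\|_{L_2(B_r)}\le C\|g\|_{L_2(B_r)}$. By difference quotients, each $\partial_j\phi_0$ solves a linear uniformly elliptic scalar equation. So (R2) yields $\osc(\nabla\phi_0;B_{\theta r})\le C\theta^\alpha\osc(\nabla\phi_0;B_r)$. The oscillations of $Y$ and $a_2(Y)$ are comparable, and the claim follows.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{T:reg}(i)]
By \eqref{S} and \eqref{state}, $\curl(a_2(U)-G)=0$ in $O$ for almost every $t$. Apply Lemma~\ref{L:slice} on balls $B_r(x_0)\subset O$, with $g=0$ or $g=G-G(x_0,t)$ according to (a). Iteration with a fixed small $\theta$ gives $\osc(U(t);B_r(x_0))\le Cr^\alpha$, uniformly in $t$ and locally uniformly in $x_0$. By Campanato's criterion, $U(t)$ is bounded in $C^\alpha_{\rm loc}(O)^3$. Since $U\in C^{1/2}([0,T];X)$, interpolation shows that $U$ is H\"older continuous in $(x,t)$. The bounds depend on $U$ only through its norm in $H^1(I;X)$.
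\end{proof}

\subsection{Estimates in a conductor}
Let $\sigma_2>0$. We extend the state to $t\in\VR$. For $\kappa=1$ we use periodicity. For $\kappa=0$ we set $U=0$ for $t<0$, and solve \eqref{state} on longer intervals with $G(t):=G(T)$ for $t>T$. By \eqref{S} and \eqref{H1}, $u=u_0$ is a \emph{local solution} in $O$. By this we mean that $u\in H^1_{\rm loc}(\VR;H^1_{\rm loc}(O)^3)$ and
\begin{equation}\label{local}
\sigma_2\partial_tu+\curl a_2(U)=0,\qquad \Div u=0,\qquad U=\curl u.
\end{equation}

For any local solution, $e:=\partial_tu$ is divergence free and solves $\sigma_2\partial_te+\curl(\partial a_2(U)\curl e)=0$. By (R4), $e$ and $\nabla e$ belong to $L_{q,\rm loc}$ for some $q\in(2,3)$, and
\begin{equation}\label{energy}
\sup_{t_0-r^2<t<t_0}r^2\fint_{B_r(x_0)}|e(x,t)|^2dx\le Cr^{-3}\iint_{Q_{2r}(x_0,t_0)}|e|^2 .
\end{equation}
For divergence-free $u$ we have
\begin{equation}\label{strong}
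\curl a_2(\curl u)=-c_1\Delta u+\curl\big(a_2(\curl u)-c_1\curl u\big).
\end{equation}
The right-hand side is minus the divergence of a strongly monotone Lipschitz function of $\nabla u$. Difference quotients at fixed time, together with \eqref{energy}, therefore give $U\in L_{\infty,\rm loc}(\VR;H^1_{\rm loc}(O)^3)$.

Put $H:=a_2(U)$, so that $\nabla H:\nabla U\ge c_1|\nabla U|^2$. The curl of \eqref{local} is $\sigma_2\partial_tU+\curl\curl H=0$. Thus for almost every $t$ and all $V\in H^1(O)^3$ with compact support,
\begin{equation}\label{weakU}
\int_O\sigma_2\partial_tU\cdot V+\nabla H:\nabla V-\Div H\,\Div V\,dx=0 .
\end{equation}
Take $V=\zeta^2(U-\xi)$ with a cut-off function $\zeta$ and $\xi\in\VR^3$. Since $\Div V=2\zeta\nabla\zeta\cdot(U-\xi)$, Young's inequality gives
\begin{equation}\label{cacc}
\iint_{Q_{3r/4}}|\nabla U|^2\le Cr^{-2}\iint_{Q_r}|U-\xi|^2 .
\end{equation}

The next lemma is proved by the blow-up method; compare \cite{GG}. Define
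\[
\Phi(U;x_0,t_0,r):=\fint_{t_0-r^2}^{t_0}\osc(U(t);B_r(x_0))^2dt .
\]

\begin{lemma}\label{L:small}
There are $\delta_0,C>0$, depending only on $a_2$ and $\sigma_2$, with the following property. If $u$ is a local solution near $\overline{B_r(x_0)}$ and $\Phi(U;x_0,t_0,r)\le\delta_0$, then
\[
|U(x,t)-U(y,s)|\le Cr^{-1/2}\big(|x-y|+|t-s|^{1/2}\big)^{1/2}\quad\text{on }Q_{r/2}(x_0,t_0).
\]
\end{lemma}
\begin{proof}
Let $E(r):=\min_\xi\fint_{Q_r}|U-\xi|^2$. Let $\bar U(t)$ be the mean of $U(t)$ against a standard mollifier supported in $B_r(x_0)$. The equation $\sigma_2\partial_tU=-\curl\curl H$ gives $|\bar U'(t)|\le Cr^{-2}\osc(U(t);B_r(x_0))$. Hence $E(r)\le C\Phi(U;x_0,t_0,r)$.

We claim that there are $\theta\in(0,1/2)$ and $\delta_1>0$ such that $E(r)\le\delta_1$ implies $E(\theta r)\le\theta E(r)$. By scaling let $r=1$. Suppose that no $\delta_1$ works for a given $\theta$. Then there are solutions $U_n$, with means $\xi_n$ over $Q_1$, such that $\lambda_n^2:=E_n(1)\to0$ and $E_n(\theta)>\theta\lambda_n^2$. Put $Y_n:=(U_n-\xi_n)/\lambda_n$. By \eqref{cacc}, \eqref{weakU} and the Aubin--Lions lemma, a subsequence satisfies $Y_n\to Y$ in $L_2(Q_{3/4})^3$ and $\partial a_2(\xi_n)\to\mathsf A$. Moreover,
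\[
\big|\lambda_n^{-1}(a_2(U_n)-a_2(\xi_n))-\partial a_2(\xi_n)Y_n\big|\le c_3\lambda_n|Y_n|^2\to0\quad\text{in }L_1(Q_1).
\]
So $\Div Y=0$ and $\sigma_2\partial_tY+\curl\curl(\mathsf AY)=0$ with a constant admissible matrix $\mathsf A$. The proof of \eqref{cacc} applies to the spatial mollifications of $Y$ and to their derivatives. Together with the equation, this bounds all derivatives of $Y$ on $Q_{1/2}$. Thus $\lim\lambda_n^{-2}E_n(\theta)\le C\theta^2$ with $C$ independent of $\theta$. This is a contradiction for small $\theta$.

If $\delta_0$ is small, the claim can be iterated at every vertex in $Q_{r/2}(x_0,t_0)$, starting from the radius $r/2$. It gives $E(s)\le Cs/r$ at these vertices, and Campanato's criterion concludes the proof.
\end{proof}

The quantity $\Phi$ is continuous in $t_0$. If it is less than $\delta_0$, we may therefore increase $t_0$ slightly and obtain H\"older continuity in a full neighbourhood of $(x_0,t_0)$. By compactness of $[0,T]$, a point $z\in O$ is regular as soon as
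\begin{equation}\label{crit}
\liminf_{r\searrow0}\Phi(U;z,t_0,r)=0\quad\text{for all }t_0\in[0,T].
\end{equation}

For isotropic laws we verify \eqref{crit} by a parabolic version of Uhlenbeck's subsolution identity \cite{Uh}. The use of the weak Harnack inequality is familiar from diagonal systems \cite{GSt81}.

\begin{proof}[Proof of Main Theorem~\ref{T:reg}(ii)]
By (i) we may assume $\sigma_2>0$.

\emph{Step 1: a scalar equation.} Let $m:=|U|^2/2$, $n:=U/|U|$ and $\nu_d(s):=\frac{d}{ds}(s\nu(s))$. Where $U\neq0$ we have $\partial a_2(U)=\nu\,\mathrm{Id}+(\nu_d-\nu)n\otimes n$, and both $\nu$ and $\nu_d$ lie in $[c_1,c_2]$. Since $\Div U=0$,
\[
U\cdot\partial_jH=\nu_d\,\partial_jm,\qquad U_j\Div H=(\nu_d-\nu)\,n_j\,n\cdot\nabla m .
\]
Hence $U\cdot\partial_jH-U_j\Div H=(\Gamma\nabla m)_j$ with the symmetric admissible matrix
\[
\Gamma:=\nu_d(\mathrm{Id}-n\otimes n)+\nu\,n\otimes n .
\]
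Where $U=0$, the same identity holds with $\Gamma:=c_1\mathrm{Id}$. The choice $V=\varphi U$ in \eqref{weakU} gives
\begin{equation}\label{sub}
\iint\sigma_2\,\partial_tm\,\varphi+\Gamma\nabla m\cdot\nabla\varphi+\varphi\,\nabla H:\nabla U=0 .
\end{equation}
We may take $\varphi=\zeta^2\min(m,N)$ with $\zeta\in C_c^\infty(O\times\VR)$, because $\min(m,N)U$ is a Lipschitz function of $U$. Integrate the first term by parts, discard $\zeta^2\Gamma\nabla m\cdot\nabla\min(m,N)\ge0$, and use Young's inequality. This yields
\[
\iint\zeta^2\min(m,N)|\nabla U|^2\le C_\zeta\iint_{\operatorname{supp}\zeta}|U|^4 .
\]
The right-hand side is finite because $U$ is locally in $L_\infty(H^1)$. Letting $N\to\infty$ we get $\nabla m\in L_{2,\rm loc}$. So $m$ is a weak subsolution of $\sigma_2\partial_t-\Div(\Gamma\nabla\,\cdot\,)$, and $U$ is locally bounded by (R3).

\emph{Step 2: smallness.} Fix the vertex $(z,t_0)$ and $\delta\in(0,1)$. Let $M(r):=\operatorname{ess\,sup}_{Q_r}m$, which has a finite limit as $r\searrow0$. The function $v:=M(3r)-m$ is a non-negative supersolution in $Q_{3r}$. With $R_r:=B_{2r}(z)\times(t_0-4r^2,t_0-\delta r^2/2)$, (R3) gives
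\[
\fint_{R_r}v\le C_\delta\operatorname*{ess\,inf}_{Q_{\delta r/2}}v=C_\delta\big(M(3r)-M(\delta r/2)\big)\to0 .
\]
Choose $\zeta\in C_c^\infty(R_r)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r(z)\times(t_0-r^2,t_0-\delta r^2)$, and $|\nabla\zeta|^2+|\partial_t\zeta|\le C_\delta r^{-2}$. For $s>0$, take $\varphi=\zeta^2(v+s)^{-1/2}$ in \eqref{sub}. The term $\frac12\zeta^2(v+s)^{-3/2}\Gamma\nabla v\cdot\nabla v$ absorbs the mixed term, and we obtain
\[
c_1\iint\zeta^2(v+s)^{-1/2}|\nabla U|^2\le C\iint(v+s)^{1/2}\big(|\nabla\zeta|^2+|\partial_t\zeta|\big).
\]
Since $v$ is bounded uniformly in $r$, letting $s\searrow0$ gives $r^{-3}\iint\zeta^2|\nabla U|^2\le C_\delta\fint_{R_r}v^{1/2}\to0$. We use Poincar\'e's inequality for $t<t_0-\delta r^2$ and the boundedness of $U$ for the remaining times. This shows $\limsup_{r\searrow0}\Phi(U;z,t_0,r)\le C\delta$. As $\delta$ is arbitrary, \eqref{crit} holds.
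\end{proof}

For general laws we regard $e$ as a source term in an elliptic equation, an idea used for parabolic systems in \cite{NS}.

\begin{proof}[Proof of Main Theorem~\ref{T:reg}(iii)]
Again let $\sigma_2>0$. Fix a ball $O_1\Subset O$ and $I_1:=(-2,T+1)$. Choose smooth fields $e_j$ within distance $2^{-j}$ of $e$ in $L_q(I_1;W^1_q(O_1)^3)$. Then
\[
\gamma(x):=\sum_{j\ge1}j\,\|(e-e_j)(x,\cdot)\|_{L_2(I_1)}
\]
belongs to $W^1_q(O_1)$. Hence $\fint_{B_r(z)}\gamma^2dx$ stays bounded as $r\searrow0$ for all $z$ outside a set of Hausdorff dimension at most $3-q$; see \cite[Secs.~4.7, 4.8]{EG}. Fix such a $z$. For all $j$, all $t_0\in[-1,T]$ and small $r$,
\[
r^{-3}\iint_{Q_r(z,t_0)}|e|^2\le Cj^{-2}\fint_{B_r(z)}\gamma^2dx+C_jr^2 .
\]
So the left-hand side tends to zero uniformly in $t_0$. By \eqref{energy},
\[
\mu(r):=\sup_{-1<t<T}r\Big(\fint_{B_r(z)}|e(x,t)|^2dx\Big)^{1/2}\to0 .
\]
By \eqref{local} and (R1), Lemma~\ref{L:slice} applies to $U(t)$ on $B_r(z)$ with a field $g$ whose quadratic mean is at most $C\mu(r)$. Let $\Psi(r):=\sup_{-1<t<T}\osc(U(t);B_r(z))$, which is finite. For a fixed small $\theta$ we obtain $\Psi(\theta r)\le\frac12\Psi(r)+C\mu(r)$. Thus $\Psi(\theta^jr)\to0$ as $j\to\infty$, and \eqref{crit} holds.
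\end{proof}

\section{Asymptotics of the state equation}\label{S:asym}
\subsection{Main result for the direct state}
Let $\omega\subset\VR^3$ be bounded and measurable with $|\omega|>0$, and let $z\in\mathcal O\setminus\Sigma$. After a translation and a rescaling of $\eps$ we may assume $z=0$ and $\omega\subset B_1$. Fix $\rho>0$ and a ball $O$ as in Definition~\ref{D:reg} such that $B_{4\rho}\Subset O$ and $U$ is H\"older continuous on $\overline{B_{4\rho}}\times[0,T]$.

For small $\eps$ put $\omega_\eps:=z+\eps\omega$ and $\Omega_\eps:=\Omega\cup\omega_\eps$. Let $U_\eps$ be the state for $\Omega_\eps$, and write
\[
S:=S_\Omega,\qquad S_\eps:=S_{\Omega_\eps},\qquad b_\eps:=U_\eps-U,\qquad U_0(t):=U(z,t).
\]
The symbol $w_Y$ always refers to the design $\Omega$. We define $\Ca_\omega$ and $\sigma_\omega$ on $\VR^3$ in the same way as $\Ca_\Omega$ and $\sigma_\Omega$.

Let $X_\infty$ be the closure of $\curl C_c^\infty(\VR^3)^3$ in $L_2(\VR^3)^3$. It contains $X$ and is invariant under dilations. For $y\in\VR^3$, Zarantonello's theorem gives a unique $k_y\in X_\infty$ with
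\begin{equation}\label{corrector}
\int_{\VR^3}\big(\Ca_\omega(x,y+k_y)-a_2(y)\big)\cdot\psi\,dx=0\quad\text{for all }\psi\in X_\infty .
\end{equation}
This is the curl of the magnetostatic corrector of \cite[Main Theorem 1]{GS}. By Assumption~\ref{A} it depends continuously on $y$.

\begin{maintheorem}\label{T:state}
Let $k^\eps(x,t):=b_\eps(\eps x,t)$ and $k(x,t):=k_{U_0(t)}(x)$.
\begin{itemize}
\item[(i)] We have $k^\eps\to k$ strongly in $L_2(\VR^3\times I)^3$. In particular $\|b_\eps\|_I\le C\eps^{3/2}$.
\item[(ii)] If $\sigma_2=0$, then $k^\eps$ is bounded in $L_4(I;L_2(\VR^3)^3)$.
\item[(iii)] The fields $U_\eps$ are bounded in $C^\alpha(\{\rho/2\le|x|\le3\rho\}\times[0,T])^3$.
\end{itemize}
\end{maintheorem}

\subsection{The perturbation of the conductivity}
Let $\mathcal H:=\{g\in L_2(B_2)^3:\Div g=0\}$. If $\sigma_2>0$, define for $g\in\mathcal H$
\begin{equation}\label{qeps}
\mathfrak q_\eps(g):=\inf_{\psi\in C_c^\infty(\eps^{-1}\Dsf)}\Big\{\int\sigma_{\Omega_\eps}(\eps x)|\nabla\psi|^2dx+(\sigma_1-\sigma_2)\int_\omega\big(|g|^2+2g\cdot\nabla\psi\big)dx\Big\}.
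\end{equation}
Define $\mathfrak q_0$ in the same way, with $\VR^3$ and $\sigma_\omega$ in place of $\eps^{-1}\Dsf$ and $\sigma_{\Omega_\eps}(\eps\,\cdot)$.

\begin{lemma}\label{L:cond}
Let $Y,Z\in X$.
\begin{itemize}
\item[(i)] If $\sigma_2=0$, then $|((S_\eps-S)Y,Z)|\le C\eps^2\|Y\|_{L_2(B_\eps)}\|Z\|_{L_2(B_\eps)}$.
\item[(ii)] If $\sigma_2>0$, then $\mathfrak q_\eps$ and $\mathfrak q_0$ are uniformly bounded quadratic forms on $\mathcal H$, and $\mathfrak q_\eps\to\mathfrak q_0$ pointwise. The associated symmetric bilinear forms satisfy
\begin{equation}\label{Sdiff}
((S_\eps-S)Y,Z)=\eps^3\mathfrak q_\eps\big(w_Y(\eps\,\cdot),w_Z(\eps\,\cdot)\big),\qquad \|w_Y(\eps\,\cdot)\|_{\mathcal H}\le C\eps^{-1/2}\|Y\| .
\end{equation}
\end{itemize}
In both cases the operator norm of $S_\eps-S$ is at most $C\eps^2$.
\end{lemma}
\begin{proof}
(i) Let $\curl v=Y$. By (R1) and extension, there is $\psi\in H^1_0(O)$ with $\|v-\nabla\psi\|_{L_2(B_\eps)}\le C\eps\|Y\|_{L_2(B_\eps)}$. Since $\sigma_\Omega=0$ in $O$ and $\sigma_{\Omega_\eps}=\sigma_\Omega+\sigma_1\chi_{\omega_\eps}$, formula \eqref{S} gives
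\[
0\le((S_\eps-S)Y,Y)\le C\eps^2\|Y\|_{L_2(B_\eps)}^2 .
\]
The Cauchy--Schwarz inequality for this form proves (i).

(ii) Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and let $c$ be the mean of $\psi$ over $B_2\setminus B_1$. From $\int g\cdot\nabla(\zeta(\psi-c))\,dx=0$ and Poincar\'e's inequality on the shell we get
\begin{equation}\label{flux}
\Big|\int_\omega g\cdot\nabla\psi\,dx\Big|\le C\|g\|_{\mathcal H}\|\nabla\psi\|_{L_2(B_2\setminus\omega)} .
\end{equation}
So the functional $\psi\mapsto(\sigma_1-\sigma_2)\int_\omega g\cdot\nabla\psi\,dx$ is bounded with respect to the Hilbert seminorm given by the first integral in \eqref{qeps}, even if $\sigma_1=0$. The number $\mathfrak q_\eps(g)$ equals $(\sigma_1-\sigma_2)\int_\omega|g|^2dx$ minus the squared dual norm of this functional. Hence $\mathfrak q_\eps$ is quadratic and $|\mathfrak q_\eps(g)|\le C\|g\|_{\mathcal H}^2$. The same holds for $\mathfrak q_0$.

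A fixed $\psi\in C_c^\infty(\VR^3)$ can be used in \eqref{qeps} for all small $\eps$, so $\limsup\mathfrak q_\eps(g)\le\mathfrak q_0(g)$. Conversely, let $\psi$ attain $\mathfrak q_\eps(g)$ up to $\eps$. By \eqref{flux}, the first integral in \eqref{qeps} is bounded. The set $B_{\rho/\eps}\setminus B_2$ contains $N_\eps\to\infty$ disjoint dyadic shells, and on one of them $\int|\nabla\psi|^2dx\le C/N_\eps$. Subtract from $\psi$ its mean over this shell and cut it off there. The result is a competitor for $\mathfrak q_0(g)$, and Poincar\'e's inequality gives $\mathfrak q_0(g)\le\mathfrak q_\eps(g)+\eps+C/N_\eps$.

Since $\sigma_{\Omega_\eps}\le C\sigma_\Omega$, formula \eqref{S} gives $(S_\eps Y,Y)=\inf_{\psi\in C_c^\infty(\Dsf)}\int\sigma_{\Omega_\eps}|w_Y+\nabla\psi|^2dx$. Expand the square, use $\int\sigma_\Omega w_Y\cdot\nabla\psi\,dx=0$, rescale and polarise. This proves the identity in \eqref{Sdiff}. Finally, $\|w_Y\|_{L_2(B_{2\eps})}\le C\eps\|w_Y\|_{L_6(O)}\le C\eps\|Y\|$ by \eqref{H1}.
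\end{proof}

\subsection{Analysis of the perturbed state equation}
Put $h_\eps:=\Ca_{\Omega_\eps}(\cdot,U_\eps)-\Ca_\Omega(\cdot,U)$ and $r_\eps:=-(S_\eps-S)U_\eps'$. The two state equations, Lemma~\ref{L:exist}(iii) and Lemma~\ref{L:cond} give
\begin{equation}\label{diff}
Sb_\eps'+\Pi h_\eps=r_\eps,\qquad\|r_\eps\|_I\le C\eps^2,\qquad\|b_\eps'\|_I\le C .
\end{equation}
We also have
\begin{equation}\label{secant}
h_\eps=\bar A_\eps b_\eps+g_\eps,\qquad \bar A_\eps:=\int_0^1\partial_y\Ca_{\Omega_\eps}(\cdot,U+sb_\eps)\,ds,\qquad g_\eps:=\chi_{\omega_\eps}(a_1-a_2)(U).
\end{equation}
The field $\bar A_\eps$ is admissible, and $\|g_\eps(t)\|\le C\eps^{3/2}$ for all $t$.

\begin{proof}[Proof of Main Theorem~\ref{T:state}(i)]
For a field $\psi$ on $\VR^3\times I$ set
\begin{align*}
N_\eps(\psi)&:=\Ca_{\Omega_\eps}(\eps x,U(\eps x,t)+\psi)-\Ca_\Omega(\eps x,U(\eps x,t)),\\
N_0(\psi)&:=\Ca_\omega(x,U_0(t)+\psi)-a_2(U_0(t)).
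\end{align*}
Let $\psi=\curl\varphi$ with $\varphi\in C_c^\infty(\VR^3\times I)^3$. Such fields are dense in $L_2(I;X_\infty)$. For small $\eps$, the field $\psi_\eps(x,t):=\psi(x/\eps,t)$ belongs to $\mathcal W$. It has the potential $\eps\varphi(x/\eps,t)$, so $\|S\psi_\eps'\|_I\le C\eps^{5/2}$. Put $d:=k^\eps-\psi$. By \eqref{diff} and Lemma~\ref{L:exist}(i),
\[
(N_\eps(k^\eps),d)_I=\eps^{-3}(r_\eps-Sb_\eps',b_\eps-\psi_\eps)_I\le\eps^{-3}(r_\eps-S\psi_\eps',b_\eps-\psi_\eps)_I\le C\eps^{1/2}\|d\|_I .
\]
By \eqref{corrector} we have $(N_0(k),d)_I=0$. Hence
\[
c_1\|d\|_I^2\le(N_\eps(k^\eps)-N_\eps(\psi),d)_I\le\big(C\eps^{1/2}+\|N_0(k)-N_\eps(\psi)\|_I\big)\|d\|_I .
\]
The fields $N_\eps(\psi)$ vanish outside a fixed bounded set and converge uniformly to $N_0(\psi)$. Therefore $\limsup\|k^\eps-\psi\|_I\le(c_2/c_1)\|k-\psi\|_I$. Now let $\psi\to k$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{T:state}(ii)]
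We first bound the far field $b^{\rm far}:=\chi_{\Dsf\setminus B_\rho}b_\eps$. Let $Z$ solve \eqref{back} with $\mathsf A=\bar A_\eps$ and $g=-b^{\rm far}$. By \eqref{dual}, \eqref{diff} and \eqref{secant},
\[
\|b^{\rm far}\|_I^2=(r_\eps-g_\eps,Z)_I,\qquad c_1\|Z\|_I\le\|b^{\rm far}\|_I .
\]
Since $\sigma_2=0$, we have $S\curl v=0$ for $v$ supported in $O$. So for almost every $t$ we can write $\bar A_\eps^\top Z=\nabla\phi$ in $B_\rho$, where $\phi$ has mean zero and $\Div(\bar A_\eps^{-\top}\nabla\phi)=0$. Caccioppoli's inequality and (R2) give
\[
\|Z(t)\|_{L_2(B_\eps)}\le C\eps^{1/2}\sup_{B_{\rho/2}}|\phi|\le C\eps^{1/2}\|Z(t)\| .
\]
It follows that $\|b^{\rm far}\|_I\le C\eps^2$.

Now fix $t$. By (R1), $b_\eps(t)$ has a potential $v$ with $\|v\|_{L_2(B_{2\rho}\setminus B_\rho)}\le C\|b^{\rm far}(t)\|$. Let $\zeta\in C_c^\infty(B_{2\rho})$ equal $1$ on $B_\rho$, and put $Y:=\curl(\zeta v)$. Then $SY=0$, so $(h_\eps,Y)=(r_\eps,Y)$. Moreover $\|b_\eps-Y\|\le C\|b^{\rm far}\|$. Inserting this in
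\[
c_1\|b_\eps\|^2\le(h_\eps-g_\eps,b_\eps)=(r_\eps,Y)+(h_\eps,b_\eps-Y)-(g_\eps,b_\eps)
\]
we obtain $\|b_\eps(t)\|\le C_0\big(\eps^{3/2}+\|r_\eps(t)\|+\|b^{\rm far}(t)\|\big)$ for almost every $t$.

Thus $\lambda(t):=(\|b_\eps(t)\|-C_0\eps^{3/2})_+$ satisfies $\|\lambda\|_{L_2(I)}\le C\eps^2$. By \eqref{diff} it is bounded in $H^1(I)$. Hence $\sup_I\lambda^2\le C\|\lambda\|_{L_2(I)}\|\lambda\|_{H^1(I)}\le C\eps^2$, and $\int_I\lambda^4dt\le C\eps^6$. This gives $\int_I\|b_\eps\|^4dt\le C\eps^6$, which is the claim.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{T:state}(iii)]
In $O\setminus\overline{B_\eps}$ the design $\Omega_\eps$ consists of the second material. If $\sigma_2=0$, the proof of Main Theorem~\ref{T:reg}(i) applies there, with uniform bounds by Lemma~\ref{L:exist}(iii).

If $\sigma_2>0$, then $U_\eps$ is the curl of a local solution in $O\setminus\overline{B_\eps}$. Since $U(0)=\kappa U(T)$, the extended field $U$ is uniformly continuous on $\overline{B_{4\rho}}\times(-\infty,T]$. Choose $r<\rho/4$ such that $\Phi(U;x_0,t_0,r)\le\delta_0/4$ whenever $|x_0|\le3\rho$ and $t_0\in[0,T]$. As $\|b_\eps\|_I\to0$, we have $\Phi(U_\eps;x_0,t_0,r)\le\delta_0$ at all these points for small $\eps$. Apply Lemma~\ref{L:small} at those with $|x_0|\ge\rho/2$.
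\end{proof}

\section{The topological derivative}\label{S:td}
Define the nonlinear magnetic polarisation by
\begin{equation}\label{M}
\mathcal M_\omega(y):=\frac1{|\omega|}\int_{\VR^3}\big[\Ca_\omega(x,y+k_y)-a_2(y)-\partial a_2(y)k_y\big]dx .
\end{equation}
The integral converges because the integrand is bounded by $c_3|k_y|^2$ outside $\omega$. If $\sigma_2>0$, let $\mathcal T_\omega$ be the symmetric matrix with
\[
\mathcal T_\omega\xi\cdot\xi:=\frac{\mathfrak q_0(\xi)}{|\omega|}=\frac1{|\omega|}\inf_{\psi\in C_c^\infty(\VR^3)}\int_{\VR^3}\big(\sigma_\omega|\xi+\nabla\psi|^2-\sigma_2|\xi|^2\big)dx .
\]
Up to normalisation this is the P\'olya--Szeg\H o tensor \cite{AK}. Neither quantity changes when $\omega$ is dilated.

\begin{maintheorem}\label{T:td}
Let Assumption~\ref{A} hold, let $\sigma_1,\sigma_2\ge0$ and $\kappa\in\{0,1\}$, and let $z\in\mathcal O\setminus\Sigma$. In particular, $z$ may be any point of $\mathcal O$ if $a_2$ is isotropic or $\sigma_2=0$.
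\begin{itemize}
\item[(a)] For some $r>0$ we have $P\in L_2(I;C(\overline{B_r(z)})^3)$. If $\sigma_2>0$, then $P$, $p_0$ and $\partial_tu_0$ are continuous on $\overline{B_r(z)}\times[0,T]$.
\item[(b)] For every bounded measurable $\omega$ with $|\omega|>0$, the limit
\[
dJ(\Omega)(z):=\lim_{\eps\searrow0}\frac{J(\Omega\cup(z+\eps\omega))-J(\Omega)}{\eps^3|\omega|}
\]
exists. With $U_0(t)=U(z,t)$ and $P_0(t)=P(z,t)$ it equals
\begin{equation}\label{formula}
\int_0^T\Big[\mathcal M_\omega(U_0(t))\cdot P_0(t)+\mathcal T_\omega\,\partial_tu_0(z,t)\cdot p_0(z,t)+\frac{\chi_{\Omega_g}(z)}{|\omega|}\|k_{U_0(t)}\|^2\Big]dt ,
\end{equation}
where the second term is omitted if $\sigma_2=0$.
\end{itemize}
\end{maintheorem}

Interior points of $\Omega$, where $\omega_\eps$ is removed from $\Omega$, are covered by exchanging the two materials and replacing $\Omega$ with $\Dsf\setminus\Omega$.

\begin{remark}\label{R:static}
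Take $\sigma_1=\sigma_2=0$, $\kappa=T=1$, $L=0$, time-independent data and $z\notin\overline\Omega\cup\overline{\Omega_g}$. Then \eqref{formula} reduces to $\mathcal M_\omega(U_0)\cdot P_0$, which is the sum of the three terms in \cite[Main Theorem 2]{GS}. If $U$ is H\"older continuous near $z$, as assumed there, we may represent the source by $G=\Ca_\Omega(\cdot,U)$ and obtain $z\in\mathcal O$. So both hypotheses on the adjoint state in \cite{GS} can be dropped.

The hypothesis on the state can be dropped too if $z$ is outside the supports of the current and the magnetisation. Indeed, $\curl G$ is then the gradient of a harmonic function near $z$. Hence $G$ becomes smooth near $z$ after subtracting a gradient, which does not change $\Pi G$.
\end{remark}

\subsection{A partially averaged adjoint state}
We keep the notation of Section~\ref{S:asym}. Fix $\eta\in C_c^\infty(B_{2\rho})$ with $0\le\eta\le1$ and $\eta=1$ on $B_\rho$. With $A$ from \eqref{adjdata} and $\bar A_\eps$ from \eqref{secant}, define
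\[
A_\eps:=\eta A+(1-\eta)\bar A_\eps,\qquad f_\eps:=h_\eps-Ab_\eps .
\]
The field $A_\eps$ is admissible. Let $P_\eps$ solve \eqref{back} with $\mathsf A=A_\eps$ and $g=\Lambda$. Since $(1-\eta)g_\eps=0$, we have $h_\eps-A_\eps b_\eps=\eta f_\eps$. Therefore \eqref{dual} and \eqref{diff} give the exact identity
\begin{equation}\label{identity}
\begin{split}
J(\Omega_\eps)-J(\Omega)&=(\Lambda,b_\eps)_I+\|\chi_{\Omega_g}b_\eps\|_I^2\\
&=(f_\eps,\eta P_\eps)_I+((S_\eps-S)U_\eps',P_\eps)_I+\|\chi_{\Omega_g}b_\eps\|_I^2 .
\end{split}
\end{equation}
The nonlinear remainder $f_\eps$ meets $P_\eps$ only in $B_{2\rho}$. This is why no global bound on the adjoint field is needed.

\begin{lemma}\label{L:adj}
We have $P_\eps\to P$ in $L_2(I;C(\overline{B_{2\rho}})^3)$. If $\sigma_2>0$, then $P_\eps\to P$ and $p_\eps:=w_{P_\eps}\to p_0$ in $C(\overline{B_{2\rho}}\times[0,T])^3$. In that case, extend $p_\eps$ to $t>T$, periodically if $\kappa=1$ and by zero if $\kappa=0$. Then
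\begin{equation}\label{half}
|p_\eps(x,t)-p_\eps(x,s)|\le C|t-s|^{1/2}\quad\text{for }x\in B_{2\rho},\ s,t\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
The fields $A_\eps$ are uniformly bounded and converge to $A$ in measure. Hence $c_1\|P_\eps-P\|_I\le\|(A_\eps-A)^\top P\|_I\to0$. By Main Theorem~\ref{T:state}(iii) and Assumption~\ref{A}(iii), $A_\eps$ is bounded in $C^\alpha(\overline{B_{3\rho}}\times[0,T])$. By Definition~\ref{D:reg}, $\Lambda_0:=2\chi_{\Omega_g}(U-B_d)$ belongs to $L_\infty(I;C^\alpha(\overline{B_{3\rho}})^3)$, and $\curl\Lambda=\curl\Lambda_0$ in $B_{3\rho}$.

If $\sigma_2=0$, then for almost every $t$ we have $A_\eps^\top P_\eps+\Lambda_0=\nabla\phi$ in $B_{3\rho}$, with $\Div(A_\eps^{-\top}(\nabla\phi-\Lambda_0))=0$. By (R2), $\|P_\eps(t)\|_{C^\alpha(\overline{B_{2\rho}})}\le C(1+\|P_\eps(t)\|)$. Interpolation between this bound and the convergence in $L_2$ proves the claim.

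If $\sigma_2>0$, then $\Div p_\eps=0$ and
\[
-\sigma_2\partial_tp_\eps+\curl(A_\eps^\top\curl p_\eps+\Lambda_0)=0\quad\text{in }B_{3\rho}\times I .
\]
For $\kappa=1$ we extend all fields periodically. For $\kappa=0$ we set $\Lambda_0=0$ and $A_\eps=A_\eps(\cdot,T)$ for $t>T$. By the terminal condition in \eqref{back}, the equation then holds for all $t>0$. By \eqref{H1}, $p_\eps\to p_0$ in $L_2(I;H^1(O)^3)$. Now (R4), with time reversed, gives \eqref{half} and uniform H\"older bounds for $p_\eps$ and $\nabla p_\eps$. The Arzel\`a--Ascoli theorem concludes the proof.
\end{proof}

If $\sigma_2>0$, then $e=\partial_tu_0$ solves a linear system as in (R4), with the coefficient $\partial a_2(U)$. This coefficient is H\"older continuous on $\overline{B_{4\rho}}\times(-\infty,T]$, so $e$ is continuous on $\overline{B_{2\rho}}\times[0,T]$. Together with Lemma~\ref{L:adj}, this proves Main Theorem~\ref{T:td}(a).

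\subsection{Computation of the limits}
To prove (b), we divide the three terms in \eqref{identity} by $\eps^3$ and pass to the limit.

\paragraph{The magnetic term.}
Let $F_\eps(x,t):=f_\eps(\eps x,t)$, and let $F(x,t)$ be the integrand of \eqref{M} for $y=U_0(t)$. By Main Theorem~\ref{T:state}(i), $F_\eps\to F$ in measure on bounded sets. By Assumption~\ref{A},
\begin{equation}\label{dom}
|F_\eps|\le C\big(\chi_\omega+|k^\eps|^2\big),
\end{equation}
and the right-hand side converges in $L_1(\VR^3\times I)$. Hence $F_\eps\to F$ in $L_1(\VR^3\times I)^3$. For every $Z\in C(\overline\Dsf\times[0,T])^3$ it follows that
\[
\eps^{-3}(f_\eps,Z)_I=\iint F_\eps(x,t)\cdot Z(\eps x,t)\,dx\,dt\to|\omega|\int_0^T\mathcal M_\omega(U_0(t))\cdot Z(0,t)\,dt .
\]
These functionals of $Z$ are uniformly bounded on $C(\overline\Dsf\times[0,T])^3$. If $\sigma_2=0$, then \eqref{dom} and Main Theorem~\ref{T:state}(ii) show that they are also uniformly bounded on $L_2(I;C(\overline\Dsf)^3)$, where the continuous fields are dense. By Lemma~\ref{L:adj}, $\eta P_\eps\to\eta P$ in the first space if $\sigma_2>0$, and in the second if $\sigma_2=0$. In both cases
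\[
\eps^{-3}(f_\eps,\eta P_\eps)_I\to|\omega|\int_0^T\mathcal M_\omega(U_0(t))\cdot P_0(t)\,dt .
\]

\paragraph{The electric term.}
If $\sigma_2=0$, Lemmas~\ref{L:cond}(i) and~\ref{L:adj} give
\[
|((S_\eps-S)U_\eps',P_\eps)_I|\le C\eps^2\|U_\eps'\|_I\|P_\eps\|_{L_2(B_\eps\times I)}\le C\eps^{7/2},
\]
so this term does not contribute.

Let $\sigma_2>0$. Consider the $\mathcal H$-valued functions $\pi_\eps(t):=p_\eps(\eps\,\cdot,t)$ and $\beta_\eps(t):=w_{b_\eps(t)}(\eps\,\cdot)$. By \eqref{Sdiff},
\[
\eps^{-3}((S_\eps-S)U_\eps',P_\eps)_I=\int_0^T\mathfrak q_\eps\big(\partial_tu_0(\eps\,\cdot,t),\pi_\eps\big)dt+\int_0^T\mathfrak q_\eps(\beta_\eps',\pi_\eps)\,dt .
\]
The arguments in the first integral converge in $\mathcal H$, uniformly in $t$, to the constant fields $\partial_tu_0(z,t)$ and $p_0(z,t)$. By Lemma~\ref{L:cond}(ii), this integral tends to
\[
|\omega|\int_0^T\mathcal T_\omega\,\partial_tu_0(z,t)\cdot p_0(z,t)\,dt .
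\]

We show that the second integral tends to zero. By \eqref{Sdiff}, \eqref{diff} and Main Theorem~\ref{T:state}(i),
\[
\|\beta_\eps\|_{L_2(I;\mathcal H)}\le C\eps,\qquad\|\beta_\eps'\|_{L_2(I;\mathcal H)}\le C\eps^{-1/2}.
\]
Put $\pi^\tau(t):=\fint_t^{t+\tau}\pi_\eps\,ds$. By \eqref{half}, $\|\pi_\eps-\pi^\tau\|_{\mathcal H}\le C\tau^{1/2}$ and $\|(\pi^\tau)'\|_{\mathcal H}\le C\tau^{-1/2}$. Since $\beta_\eps(0)=\kappa\beta_\eps(T)$ and $\pi^\tau(T)=\kappa\pi^\tau(0)$, integration by parts produces no boundary term. Thus
\[
\Big|\int_0^T\mathfrak q_\eps(\beta_\eps',\pi_\eps)\,dt\Big|
=\Big|\int_0^T\mathfrak q_\eps(\beta_\eps',\pi_\eps-\pi^\tau)-\mathfrak q_\eps(\beta_\eps,(\pi^\tau)')\,dt\Big|
\le C\big(\eps^{-1/2}\tau^{1/2}+\eps\tau^{-1/2}\big).
\]
For $\tau=\eps^{3/2}$ this is at most $C\eps^{1/4}$.

\paragraph{The quadratic term.}
The function $\chi_{\Omega_g}$ is constant near $z$. So Main Theorem~\ref{T:state}(i) gives $\eps^{-3}\|\chi_{\Omega_g}b_\eps\|_I^2\to\chi_{\Omega_g}(z)\|k\|_I^2$.

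\medskip
Adding the three limits and dividing by $|\omega|$ gives \eqref{formula}. The proof of Main Theorem~\ref{T:td} is complete.\hfill$\blacksquare$

\section{Application to electrical machines}\label{S:app}
The usual models of iron and air are isotropic, so $\Sigma$ is empty for them. Suppose that both laws are isotropic and that $\omega=B_1$. If $\sigma_2>0$, the classical solution for a ball gives
\[
\mathcal T_\omega=\frac{3\sigma_2(\sigma_1-\sigma_2)}{\sigma_1+2\sigma_2}\,\mathrm{Id}.
\]
The map $\mathcal M_\omega$ depends neither on the conductivities nor on time. Hence the values precomputed for magnetostatics in \cite[Sec.~5]{GS} suffice to evaluate \eqref{formula} outside $\Omega_g$. No time-dependent exterior problem has to be solved.

The energy dissipated by eddy currents during one period is
\[
J_{\rm loss}(\Omega):=\int_0^T\!\!\int_\Dsf\sigma_\Omega|\partial_tu|^2dx\,dt=(S_\Omega U',U')_I .
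\]
Although it involves the time derivative of the state, it is covered by our result.

\begin{corollary}
Let $\kappa=1$, and let $a_1$ and $a_2$ be isotropic. Then $J_{\rm loss}$ has a topological derivative at every $z\in\Dsf\setminus\overline\Omega$ near which $\curl G=0$. It equals
\[
\int_0^T\big[\mathcal M_\omega(U_0(t))\cdot P_0(t)+\mathcal T_\omega\,\partial_tu_0(z,t)\cdot p_0(z,t)\big]dt ,
\]
where $P$ solves \eqref{back} with $\mathsf A=A$ and $g=-G'$, and the second term is omitted if $\sigma_2=0$.
\end{corollary}
\begin{proof}
An isotropic law is the gradient of an energy density with quadratic growth. By periodicity, $(\Ca_\Omega(\cdot,U),U')_I=0$. Testing \eqref{state} with $U'$ gives $J_{\rm loss}(\Omega)=(G,U')_I=-(G',U)_I$ for every design $\Omega$. This is \eqref{cost} with $\Omega_g=\emptyset$ and $L=-G'$, and $z\in\mathcal O$. Apply Main Theorems~\ref{T:reg}(ii) and~\ref{T:td}.
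\end{proof}

\section*{Conclusion}
We derived the topological derivative for the 3D quasi-linear eddy current problem under conditions on the data alone. It consists of the magnetostatic term, evaluated along the trajectory of the flux density, and of an electric dipole term in conducting material. The result also covers eddy current losses. It remains open whether the set $\Sigma$ can be non-empty in an anisotropic conductor. Moving parts and inclusions centred on the material interface were not considered.

\section*{Appendix}
\subsection*{Classical linear estimates}
\begin{itemize}
\item[(R1)] Let $\mathcal G$ be a ball or a spherical shell. For $v\in H(\mathcal G,\curl)$ there is $\phi\in H^1(\mathcal G)$ with $\|v-\nabla\phi\|_{L_2(\mathcal G)}\le C_{\mathcal G}\|\curl v\|_{L_2(\mathcal G)}$. By scaling, $C_{B_r}=Cr$. See \cite[Sec.~3]{ABDG}.

\item[(R2)] Let $\phi\in H^1(B_1)$ solve $\Div(\mathsf A\nabla\phi)=\Div g$, with $\mathsf A$ bounded and uniformly elliptic. If $g=0$, then $\|\phi\|_{C^\alpha(\overline{B_{1/2}})}\le C\|\phi\|_{L_2(B_1)}$, where $\alpha$ and $C$ depend only on the ellipticity bounds. If $\mathsf A,g\in C^\alpha(\overline{B_1})$, then $\|\nabla\phi\|_{C^\alpha(\overline{B_{1/2}})}\le C(\|\nabla\phi\|_{L_2(B_1)}+\|g\|_{C^\alpha})$, where $C$ also depends on $\alpha$ and $\|\mathsf A\|_{C^\alpha}$. See \cite[Ch.~8]{GT}.

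\item[(R3)] Let $\sigma_2>0$ and let $\Gamma$ be admissible. Weak subsolutions of $\sigma_2\partial_tv-\Div(\Gamma\nabla v)=0$ are locally bounded above. Let $R^-,R^+\subset Q_1$ be cylinders at positive distance from the parabolic boundary, with $R^-$ ending strictly before $R^+$ begins. Then non-negative weak supersolutions in $Q_1$ satisfy $\fint_{R^-}v\le C\operatorname{ess\,inf}_{R^+}v$. The estimate is invariant under parabolic scaling. See \cite{Mo,Tr}.

\item[(R4)] Let $\sigma_2>0$ and let $\mathsf A$ be admissible. Suppose that $v,\nabla v\in L_2(Q_1)$ and
\[
\sigma_2\partial_tv+\curl(\mathsf A\curl v+g)=0,\qquad\Div v=0 .
\]
As in \eqref{strong}, this is a uniformly strongly parabolic system in divergence form, so the following facts apply.

If $g=0$, then $\sup_{-1/4<t<0}\int_{B_{1/2}}|v|^2dx\le C\iint_{Q_1}|v|^2$. Moreover $v,\nabla v\in L_{q,\rm loc}(Q_1)$ for some $q\in(2,3)$ depending only on $c_1,c_2$; see \cite{GSt82}.

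If $\mathsf A$ is H\"older continuous, and $g$ is H\"older continuous in $x$ uniformly in $t$, then $v$ and $\nabla v$ are H\"older continuous on $\overline{Q_{1/2}}$, and $v$ is $\frac12$-H\"older continuous in $t$ there. The bounds depend only on $\sigma_2,c_1,c_2$, the H\"older exponents and norms of $\mathsf A$ and $g$, and the $L_2$ norms of $v$ and $\nabla v$. See \cite{Sc}, and \cite{DZ} for data that are only measurable in time. The field $g$ enters these estimates only through $g(x,t)-g(x_0,t)$.
\end{itemize}

\end{document}
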